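\documentclass[letterpaper,12pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Hopf-Galois Structures via Affine Actions]
{Hopf-Galois Structures of Squarefree Degree via Affine Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alabdali and Byott found a formula for the number of Hopf-Galois
structures of each type on a Galois extension of squarefree degree. We
give a short proof of it, by realising the type as a group of affine
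maps and counting actions of the Galois group on affine lines over
prime fields. The method also yields their enumeration of the skew
braces of squarefree order.
\end{abstract}

\maketitle

\section{Introduction}

In the Hopf-Galois theory of Chase and Sweedler \cite{CS}, a Hopf
algebra acting on a field extension takes over the role of the Galois
group. One extension can carry several such actions. By a theorem of
Greither and Pareigis \cite{GP}, those on a Galois extension with group
$\Gamma$ are indexed by certain permutation groups of order
$|\Gamma|$, and the isomorphism class of the indexing group is known as
the {\em type} of the structure. A basic problem is to compute
$e(\Gamma,G)$, the number of structures whose type is a given group $G$.

For squarefree degree, this problem was solved for products of two
primes by Byott \cite{pq}, for various products of three primes by
Childs \cite{Ch03} and Kohl \cite{kohl13,kohl16}, and for cyclic
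$\Gamma$ by Alabdali and Byott \cite{AB18}, who went on to settle the
general case in \cite{AB20}. Koch and Truman \cite{KT} have recently
given a new treatment, in any degree, of the case where both groups are
dihedral, but we know of no second proof of the general formula. The
argument of \cite{AB20} normalises a pair of generators for each
regular subgroup of the holomorph $\Hol(G)$ and describes them by five
parameters. It then uses a formula for powers in $\Hol(G)$ to convert
the relations and the regularity into a table of congruences for six
classes of primes, one of which is subdivided further.

Our aim is to prove the same formula, Theorem \ref{main} below, without
these calculations. We view $G$ as a group of affine maps modulo a
divisor $e$ of its order. A homomorphism $\Gamma \to \Hol(G)$ then
consists of two affine actions of $\Gamma$ on $\Z_q$ for each prime
$q \mid e$. Apart from one condition on slopes, it is regular precisely
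when, for each $q$, one of the two actions is transitive and the other
has a fixed point. Actions of either kind can be listed by inspection.
We quote only two results, both of which are also starting points of
\cite{AB20}: the presentation of groups of squarefree order, which is
needed to state the theorem, and the general reduction to the holomorph.

Describing regular embeddings by pairs of homomorphisms is an
established idea. It is the method of fixed point free pairs, developed
in \cite{CC99,Ch03,ChCo,BC} and extended by Tsang \cite{Ts1,Ts2}. In
particular, Childs \cite{Ch03} applied it to the full affine group
modulo an odd prime power. A choice between left and right similar to
ours, at a single prime, occurs in \cite{kohl13,CCD}. From \cite{AB20}
we take the notation, the presentation (\ref{pres}), and the plan of
counting one prime at a time. What we add is the regularity criterion of
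Proposition \ref{criterion}, which holds whether or not $G$ has trivial
centre, and the count that follows from it.

The proof occupies \S\S\ref{holomorph}--\ref{counting}, and
\S\ref{special} illustrates the result. In \S\ref{braces} we deduce the
main theorem of \cite{AB21}, which counts skew braces of squarefree
order. Alabdali and Byott remark in \cite[\S3]{AB21} that they knew no
route to that theorem other than through the calculations of
\cite{AB20}.

\section{Groups of squarefree order and the main theorem}
\label{statement}

For $m \geq 1$, let $\Z_m=\Z/m\Z$. Its unit group $\Z_m^\times$ has
order $\varphi(m)$, and $\ord_m(a)$ is the order of a unit $a$. We write
$\omega(m)$ for the number of primes dividing $m$. The letter $q$ always
denotes a prime.

The following description goes back to H\"older; see
\cite[Lemmas 3.5, 3.6]{MM}.

\begin{lemma} \label{groups}
Every group of squarefree order $n$ is isomorphic to
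$$ G(d,e,k)=\langle \sigma,\tau : \sigma^e=\tau^d=1,\;
   \tau\sigma\tau^{-1}=\sigma^k \rangle $$
for some factorisation $n=de$ and some $k$ with $\ord_e(k)=d$.
\end{lemma}

Throughout, $G=G(d,e,k)$ and $\Gamma=G(\delta,\epsilon,\kappa)$ are
groups of the same squarefree order $n$. Put
$$ z=\gcd(k-1,e), \quad g=e/z, \qquad
   \zeta=\gcd(\kappa-1,\epsilon), \quad \gamma=\epsilon/\zeta. $$
Because $n$ is squarefree, $k-1$ is prime to $g$ and $\kappa-1$ is prime
to $\gamma$. Hence the orders $r_q=\ord_q(k)$ for $q \mid g$, and
$\rho_q=\ord_q(\kappa)$ for $q \mid \gamma$, all exceed $1$. Let
$$ S=\{q \mid \gcd(\gamma,g) : \rho_q=r_q>2\}, \qquad
   T=\{q \mid \gcd(\gamma,g) : \rho_q=r_q=2\}. $$

Set $D=\gcd(\delta,d)$ and $w=\varphi(D)$. The kernel $\Delta$ of the
surjection $\Z_\delta^\times \to \Z_D^\times$ acts by exponentiation on
$\{\kappa^i : i \in \Z_\delta^\times\}$, with $w$ orbits. Choose orbit
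representatives $\kappa_h=\kappa^{i_h}$ for $1 \leq h \leq w$. Thus
$i_1,\ldots,i_w$ reduce to the $w$ distinct elements of $\Z_D^\times$.
Finally, let
$$ S_h=\{q \in S : \kappa_h \equiv k^{\pm 1} \pmod{q}\}. $$

\begin{theorem}[{Alabdali and Byott \cite[Theorem 2.2]{AB20}}]
\label{main}
If $\gamma \nmid e$, then a Galois extension with group $\Gamma$ has no
Hopf-Galois structure of type $G$. If $\gamma \mid e$, then the number
of such structures is
$$ e(\Gamma,G)=\frac{2^{\omega(g)}\varphi(d)\gamma}{w}
   \Bigg(\prod_{q \in T}\frac{1}{q}\Bigg)
   \sum_{h=1}^{w}\,\prod_{q \in S_h}\frac{q+1}{2q}. $$
\end{theorem}

\section{Background on Hopf-Galois structures} \label{background}

A Hopf-Galois structure on a finite extension $L/K$ is given by a
cocommutative $K$-Hopf algebra $H$ over which $L$ is a module algebra,
in such a way that the induced map $L \otimes_K H \to \End_K(L)$ is
bijective. When $L/K$ is Galois with group $\Gamma$, these structures
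correspond, up to isomorphism, to the regular permutation groups on the
set $\Gamma$ that are normalised by the left translations \cite{GP}. The
structures of type $G$ are those for which this group is isomorphic to
$G$.

The holomorph $\Hol(G)$ is the group of permutations
$u \mapsto v\,\theta(u)$ of $G$, where $v \in G$ and
$\theta \in \Aut(G)$. Such a permutation determines $v$ and $\theta$. A
{\em regular embedding} is a homomorphism $\Gamma \to \Hol(G)$ for which
the orbit map $\Gamma \to G$, $x \mapsto x \cdot 1_G$, is bijective. We
use Byott's reformulation of the theorem of Greither and Pareigis, which
is valid for any two finite groups of equal order.

\begin{proposition}[\cite{By96}; see also {\cite[\S1]{Ts1}}]
\label{translation}
The number of regular embeddings $\Gamma \to \Hol(G)$ is
$|\Aut(G)|\, e(\Gamma,G)$.
\end{proposition}

\section{The holomorph of $G$ in affine form} \label{holomorph}

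Let $\Aff(m)$ be the group of maps $[a,b] \colon y \mapsto ay+b$ on
$\Z_m$, where $a \in \Z_m^\times$ and $b \in \Z_m$. We call $a$ the
{\em slope} of $[a,b]$. The slope is a homomorphism to $\Z_m^\times$,
whose kernel consists of the translations, and we have
\begin{equation} \label{conj}
  [a,b]\,[a',b']\,[a,b]^{-1}=[a',\,ab'+(1-a')b].
\end{equation}
Taking $\sigma=[1,1]$ and $\tau=[k,0]$, we identify $G$ with the normal
subgroup of $\Aff(e)$ formed by the $de$ maps with slope in
$\langle k \rangle$. We also need the subgroup
$$ M=\{[a,b] \in \Aff(e) : b \in z\Z_e\}, $$
which has order $g\varphi(e)$. The group $\Aut(G)$ is known
\cite[Lemma 4.1]{AB18}, and we rederive it in the form we require.

\begin{lemma} \label{aut}
Conjugation in $\Aff(e)$ gives an isomorphism $M \to \Aut(G)$.
\end{lemma}

\begin{proof}
Consider any automorphism of $G$. The image of $\sigma$ has order $e$,
which is prime to $d$, so it is a translation $[1,a]$ with
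$a \in \Z_e^\times$. The relation $\tau\sigma\tau^{-1}=\sigma^k$ then
forces the image of $\tau$ to have the form $[k,c]$. Modulo $z$ this is a
translation whose $d$th power is trivial, so $c \in z\Z_e$. As $1-k$ is
prime to $g=|z\Z_e|$, there is a unique $b \in z\Z_e$ with $(1-k)b=c$.
By (\ref{conj}), $[a,b]$ is the one and only element of $M$ inducing the
given automorphism.
\end{proof}

\begin{definition}
A {\em pair} $(\alpha,\beta)$ consists of homomorphisms
$\alpha \colon \Gamma \to \Aff(e)$ and $\beta \colon \Gamma \to M$. It
is {\em regular} if $x \mapsto \alpha(x)\beta(x)^{-1}$ maps $\Gamma$
bijectively onto $G$.
\end{definition}

\begin{corollary} \label{pairs}
Regular embeddings $\Gamma \to \Hol(G)$ correspond bijectively to
regular pairs. Hence there are $g\varphi(e)\,e(\Gamma,G)$ regular pairs.
\end{corollary}

\begin{proof}
By Lemma \ref{aut}, each element of $\Hol(G)$ is $u \mapsto vBuB^{-1}$
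for unique $v \in G$ and $B \in M$. Putting $A=vB$ identifies $\Hol(G)$
with the subgroup
$$ \{(A,B) \in \Aff(e) \times M : AB^{-1} \in G\} $$
of the direct product, acting by $u \mapsto AuB^{-1}$. The element
$(A,B)$ sends $1_G$ to $AB^{-1}$, which gives the first assertion. The
second follows from Proposition \ref{translation}.
\end{proof}

By an {\em affine action} on $\Z_m$ we mean a homomorphism
$\Gamma \to \Aff(m)$. The Chinese Remainder Theorem gives
$\Aff(e)=\prod_{q \mid e}\Aff(q)$. To choose a pair is therefore to
choose, independently for each $q \mid e$, two affine actions
$\alpha_q$, $\beta_q$ on $\Z_q$, subject only to the condition
\begin{equation} \label{fixzero}
  \beta_q \mbox{ fixes } 0 \mbox{ if } q \mid z.
\end{equation}

\section{Affine actions giving regular embeddings} \label{regular}

Let $s$, $t$ be the generators of $\Gamma$ corresponding to $\sigma$,
$\tau$ in Lemma \ref{groups}, and put $\ell=\zeta\delta=n/\gamma$. Since
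$s^\gamma$ is central of order $\zeta$, the elements $X=s^\zeta$ and
$Y=ts^\gamma$ have the coprime orders $\gamma$ and $\ell$, and
\begin{equation} \label{pres}
  \Gamma=\langle X,Y : X^\gamma=Y^\ell=1,\; YXY^{-1}=X^\kappa \rangle.
\end{equation}
As $\kappa-1$ is prime to $\gamma$, the commutator subgroup of $\Gamma$
is $\langle X \rangle$. Thus any affine action $\alpha$ sends $X$ to a
translation. We define the {\em slope} $\mu(\alpha)$ of the action to be
the slope of $\alpha(Y)$.

For $q \mid n$ and $a \in \Z_q^\times$, define $c_q \in \Z_q^\times$ and
the integer $\nu_q(a)$ by
$$ c_q=\begin{cases} \kappa & \mbox{if } q \mid \gamma, \\
                     1 & \mbox{if } q \nmid \gamma, \end{cases}
   \qquad
   \nu_q(a)=\begin{cases} 1 & \mbox{if } a=1, \\
                          q & \mbox{if } a \neq 1. \end{cases} $$

\begin{lemma} \label{line}
Let $q \mid n$, and consider the affine actions of $\Gamma$ on $\Z_q$.
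\begin{itemize}
\item[(i)] Each action is either transitive or has a fixed point. An
element of $\Gamma$ of order $q$ acts nontrivially in the first case,
and trivially in the second.
\item[(ii)] There are $(q-1)\gcd(q,\gamma)$ transitive actions, all of
slope $c_q$.
\item[(iii)] If $a \in \Z_q^\times$ and $a^\ell=1$, then there are
$\nu_q(a)$ actions of slope $a$ with a fixed point. Exactly one of them
fixes $0$.
\end{itemize}
\end{lemma}

\begin{proof}
We must choose a translation $\alpha(X)$ and an affine map $\alpha(Y)$
satisfying the relations (\ref{pres}). An element of $\Aff(q)$ is either
a nontrivial translation, of order $q$, or a map $[a,(1-a)p]$ fixing a
point $p$, whose order is that of $a$. This leaves three possibilities.
\begin{itemize}
\item[(a)] $\alpha(X) \neq 1$. The relations involving $X$ hold if and
only if $q \mid \gamma$ and $\alpha(Y)$ has slope $\kappa$. This slope is
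not $1$, so $\alpha(Y)$ then has order $\rho_q$, which divides $\ell$. We
get $(q-1)q$ transitive actions when $q \mid \gamma$.
\item[(b)] $\alpha(X)=1$ and $\alpha(Y)$ is a nontrivial translation.
The relations hold if and only if $q \mid \ell$. We get $q-1$ transitive
actions when $q \nmid \gamma$.
\item[(c)] $\alpha(X)=1$ and $\alpha(Y)=[a,(1-a)p]$. The relations hold
if and only if $a^\ell=1$, and the action fixes $p$.
\end{itemize}
Only the statement on elements of order $q$ remains. For a transitive
action, $q$ divides the order of the image, and so, $n$ being
squarefree, it does not divide the order of the kernel. In case (c), the
order of the image divides $q-1$.
\end{proof}

\begin{proposition} \label{criterion}
A pair $(\alpha,\beta)$ is regular if and only if
\begin{itemize}
\item[(i)] $\mu(\alpha)=k^j\mu(\beta)$ for some (necessarily unique)
$j \in \Z_d^\times$, and
\item[(ii)] for each $q \mid e$, exactly one of $\alpha_q$, $\beta_q$ is
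transitive.
\end{itemize}
\end{proposition}

\begin{proof}
Let $F(x)=\alpha(x)\beta(x)^{-1}$, and let $\chi(x)$ be the slope of
$F(x)$. Then $\chi \colon \Gamma \to \Z_e^\times$ is a homomorphism with
$\chi(X)=1$ and $\chi(Y)=\mu(\alpha)\mu(\beta)^{-1}$. So (i) says that
$\chi(\Gamma)=\langle k \rangle$.

Suppose that the pair is regular. Then $F(\Gamma)=G$, which gives (i).
The actions $\alpha_q$ and $\beta_q$ are not both transitive. For
$q \mid z$ this follows from (\ref{fixzero}), and for $q \mid g$ it
follows from Lemma \ref{line}(ii), because $k^j \not\equiv 1 \pmod q$
and so their slopes differ. If $\beta_q$ is not transitive, then it
fixes some $p \in \Z_q$, and $\alpha_q(x)(p)=F(x)(p)$ for all $x$. As $G$
contains every translation, $\alpha_q$ is then transitive. This proves
(ii).

Now assume (i) and (ii). By (i), $F(\Gamma) \subseteq G$ and $\ker\chi$
has order $e$. The subgroup $E=\{x : \alpha(x)=\beta(x)\}$ lies in
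$\ker\chi$, but by (ii) and Lemma \ref{line}(i) it has no element of
prime order $q \mid e$. Hence $E$ is trivial. Since $F(x)=F(x')$ implies
$x^{-1}x' \in E$, the map $F$ is injective, and so is a bijection onto
$G$.
\end{proof}

\section{Counting Hopf-Galois structures} \label{counting}

\begin{proof}[Proof of Theorem \ref{main}]
Since $Y^\ell=1$, condition (i) of Proposition \ref{criterion} can hold
only if $d \mid \ell$. As $de=\ell\gamma$, this means that
$\gamma \mid e$. So $e(\Gamma,G)=0$ if $\gamma \nmid e$.

Assume that $\gamma \mid e$, and fix $j \in \Z_d^\times$. For each
$q \mid e$, we count the choices of $(\alpha_q,\beta_q)$ allowed by
(\ref{fixzero}) and Proposition \ref{criterion}. The transitive action
has slope $c_q$ and can be chosen in $(q-1)\gcd(q,\gamma)$ ways. The
other action has a fixed point, and is either $\alpha_q$, with slope
$c_qk^j$, or $\beta_q$, with slope $c_qk^{-j}$. Both slopes have trivial
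$\ell$th power, so Lemma \ref{line}(iii) applies. If $q \mid g$, we get
$\nu_q(c_qk^j)+\nu_q(c_qk^{-j})$ possibilities. If $q \mid z$, we get
just one, as this action must be $\beta_q$ and must fix $0$.

Now $\prod_{q \mid e}(q-1)\gcd(q,\gamma)=\varphi(e)\gamma$. Multiplying
over $q$, summing over $j$, and dividing by $g\varphi(e)$ as in
Corollary \ref{pairs}, we obtain
\begin{equation} \label{formula}
  e(\Gamma,G)=\gamma\sum_{j \in \Z_d^\times}\,\prod_{q \mid g}
     \frac{\nu_q(c_qk^j)+\nu_q(c_qk^{-j})}{q}.
\end{equation}

It remains to put (\ref{formula}) into the notation of
\S\ref{statement}. The factor at $q$ equals
$$ 2, \qquad 2 \cdot \frac{q+1}{2q} \qquad \mbox{or} \qquad
   2 \cdot \frac{1}{q}, $$
according as neither, one or both of the congruences
$c_q \equiv k^{\pm j} \pmod q$ hold. As $k^{\pm j}$ has order $r_q>1$
modulo $q$, neither holds unless $q \in S \cup T$. For $q \in T$ both
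hold, each side being $-1$. For $q \in S$ at most one holds, since
$r_q>2$. Let $h$ be the unique index with $j\,i_h \equiv 1 \pmod D$. If
$q \in S$, then the common order of $\kappa$ and $k$ modulo $q$ divides
$D$, so
$$ \kappa \equiv k^{\pm j} \pmod q \iff
   \kappa_h \equiv k^{\pm 1} \pmod q \iff q \in S_h. $$
The term of the sum (\ref{formula}) indexed by $j$ is therefore
$$ 2^{\omega(g)}\Bigg(\prod_{q \in T}\frac{1}{q}\Bigg)
   \prod_{q \in S_h}\frac{q+1}{2q}. $$
Each $h$ arises from $\varphi(d)/w$ values of $j$, because
$\Z_d^\times \to \Z_D^\times$ is surjective. The theorem follows.
\end{proof}

\section{Special cases} \label{special}

Formula (\ref{formula}) needs no orbit representatives, and is
convenient to use directly.

\subsection{When $\Gamma$ or $G$ is cyclic}
If $\Gamma$ is cyclic, then $\gamma=1$ and every factor in
(\ref{formula}) is $2$. This gives the count
$2^{\omega(g)}\varphi(d)$ of \cite[Theorem 1]{AB18}. If $G$ is cyclic,
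then $d=g=1$ and $e(\Gamma,G)=\gamma$.

\subsection{When $\Gamma=G$}
Here $\gamma=g$ and $c_q=k$ for $q \mid g$, so
$$ e(G,G)=\sum_{j \in \Z_d^\times}\,\prod_{q \mid g}
   \big(\nu_q(k^{1+j})+\nu_q(k^{1-j})\big). $$
The factor at $q$ is $2$ if $r_q=2$. If $r_q>2$, it is $q+1$ for
$j \equiv \pm 1 \pmod{r_q}$ and $2q$ for all other $j$.

For instance, the group $G_1$ of \cite[\S8]{AB20} has $d=42$ and
$g=43 \cdot 127 \cdot 211 \cdot 337$, with $r_q=2$, $3$, $7$, $21$
respectively. Separating $j=\pm 1$, $j=\pm 13$ and the other eight units
modulo $42$, we find
\begin{align*}
 e(G_1,G_1) &= 2 \cdot 128\,(2 \cdot 212 \cdot 338
      + 2 \cdot 212 \cdot 674 + 8 \cdot 422 \cdot 674) \\
   &= 692\,355\,072,
\end{align*}
in agreement with the value obtained there.

\section{Counting skew braces} \label{braces}

Guarnieri and Vendramin \cite[\S4]{GV} showed that the isomorphism
classes of skew braces with additive group $G$ and multiplicative group
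$\Gamma$ correspond to the $\Aut(G)$-conjugacy classes of regular
subgroups of $\Hol(G)$ isomorphic to $\Gamma$. In the terms of
\S\ref{holomorph}, these are the orbits of $M \times \Aut(\Gamma)$ on
regular pairs, where $M$ conjugates $\alpha$ and $\beta$ simultaneously
and $\Aut(\Gamma)$ acts by composition.

\begin{theorem}[{Alabdali and Byott \cite[Theorem 2.2]{AB21}}]
Up to isomorphism, there are $2^{\omega(g)}w$ skew braces with additive
group $G$ and multiplicative group $\Gamma$ if $\gamma \mid e$, and none
otherwise.
\end{theorem}

\begin{proof}
We may assume that $\gamma \mid e$. Give each regular pair the label
$(j,I)$, where $j \in \Z_d^\times$ is as in Proposition \ref{criterion}
and $I$ is the set of $q \mid g$ for which $\beta_q$ is transitive. By
\S\ref{counting}, all $2^{\omega(g)}\varphi(d)$ labels occur. They are
unchanged by $M$ and by inner automorphisms of $\Gamma$.

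We claim that pairs with the same label lie in the same orbit. Conjugate
a given pair so that, for each $q \mid e$, the intransitive action fixes
$0$ and the transitive action sends $X$ (if $q \mid \gamma$) or $Y$ (if
$q \nmid \gamma$) to $[1,1]$. For $q \mid z$ this requires only a
scaling, so the conjugating element can be taken in $M$. Next, compose
with conjugation by $X^i$. This affects only the transitive actions at
the primes $q \mid \gamma$, where it adds $i$ to the fixed point of $Y$.
Choose $i$ to make all these points $0$. Each of the transitive and
intransitive actions is now determined by its slope, so the resulting
pair depends only on $(j,I)$. This proves the claim.

An automorphism of $\Gamma$ preserves $\langle X \rangle$, so it sends
$Y$ to some $X^iY^r$ with $r \in \Z_\ell^\times$ and
$\kappa^r \equiv \kappa \pmod\gamma$. As $\ord_\gamma(\kappa)=\delta$,
the last condition means that $r \equiv 1 \pmod\delta$. Every such $r$
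occurs, through $X \mapsto X$, $Y \mapsto Y^r$. The automorphism raises
slopes to the $r$th power, and so changes $(j,I)$ to $(jr,I)$. By the
Chinese Remainder Theorem, the residues modulo $d$ of these $r$ are
exactly the units congruent to $1$ modulo $D$. Hence the orbits are
classified by $j \bmod D$ and $I$, and there are $2^{\omega(g)}w$ of
them.
\end{proof}

\begin{thebibliography}{CCD20}

\bibitem[AB18]{AB18}
A.~A. Alabdali and N.~P. Byott, \emph{Counting Hopf-Galois structures on
cyclic field extensions of squarefree degree}, J. Algebra \textbf{493}
(2018), 1--19.

\bibitem[AB20]{AB20}
A.~A. Alabdali and N.~P. Byott, \emph{Hopf-Galois structures of
squarefree degree}, J. Algebra \textbf{559} (2020), 58--86;
arXiv:1910.07811.

\bibitem[AB21]{AB21}
A.~A. Alabdali and N.~P. Byott, \emph{Skew braces of squarefree order},
J. Algebra Appl. \textbf{20} (2021); arXiv:1910.07814.

\bibitem[Byo96]{By96}
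N.~P. Byott, \emph{Uniqueness of Hopf Galois structure for separable
field extensions}, Comm. Algebra \textbf{24} (1996), 3217--3228.

\bibitem[Byo04]{pq}
N.~P. Byott, \emph{Hopf-Galois structures on Galois field extensions of
degree $pq$}, J. Pure Appl. Algebra \textbf{188} (2004), 45--57.

\bibitem[BC12]{BC}
N.~P. Byott and L.~N. Childs, \emph{Fixed-point free pairs of
homomorphisms and nonabelian Hopf-Galois structures}, New York J. Math.
\textbf{18} (2012), 707--731.

\bibitem[CCD20]{CCD}
E.~Campedel, A.~Caranti and I.~Del Corso, \emph{Hopf-Galois structures
on extensions of degree $p^2q$ and skew braces of order $p^2q$: the
cyclic Sylow $p$-subgroup case}, J. Algebra \textbf{556} (2020);
arXiv:1912.00901.

\bibitem[CC99]{CC99}
S.~Carnahan and L.~Childs, \emph{Counting Hopf Galois structures on
non-abelian Galois field extensions}, J. Algebra \textbf{218} (1999),
81--92.

\bibitem[CS69]{CS}
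S.~U. Chase and M.~E. Sweedler, \emph{Hopf algebras and Galois theory},
Lecture Notes in Mathematics, vol.~97, Springer-Verlag, 1969.

\bibitem[Chi03]{Ch03}
L.~N. Childs, \emph{On Hopf Galois structures and complete groups}, New
York J. Math. \textbf{9} (2003), 99--115.

\bibitem[ChC07]{ChCo}
L.~N. Childs and J.~Corradino, \emph{Cayley's theorem and Hopf Galois
structures for semidirect products of cyclic groups}, J. Algebra
\textbf{308} (2007), 236--251.

\bibitem[GP87]{GP}
C.~Greither and B.~Pareigis, \emph{Hopf Galois theory for separable
field extensions}, J. Algebra \textbf{106} (1987), 239--258.

\bibitem[GV17]{GV}
L.~Guarnieri and L.~Vendramin, \emph{Skew braces and the Yang-Baxter
equation}, Math. Comp. \textbf{86} (2017), 2519--2534.

\bibitem[KT26]{KT}
A.~Koch and P.~J. Truman, \emph{Bidihedral skew braces}, preprint, 2026,
arXiv:2607.15917.

\bibitem[Koh13]{kohl13}
T.~Kohl, \emph{Regular permutation groups of order $mp$ and Hopf Galois
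structures}, Algebra Number Theory \textbf{7} (2013), 2203--2240.

\bibitem[Koh16]{kohl16}
T.~Kohl, \emph{Hopf-Galois structures arising from groups with unique
subgroup of order $p$}, Algebra Number Theory \textbf{10} (2016), 37--59.

\bibitem[MM84]{MM}
M.~R. Murty and V.~K. Murty, \emph{On groups of squarefree order}, Math.
Ann. \textbf{267} (1984), 299--309.

\bibitem[Tsa19a]{Ts1}
C.~Tsang, \emph{Non-existence of Hopf-Galois structures and bijective
crossed homomorphisms}, J. Pure Appl. Algebra \textbf{223} (2019);
arXiv:1805.10830.

\bibitem[Tsa19b]{Ts2}
C.~Tsang, \emph{Hopf-Galois structures on a Galois $S_n$-extension}, J.
Algebra \textbf{531} (2019), 349--360.

\end{thebibliography}

\end{document}
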